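\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\la{\lambda}

\begin{document}

\title[The Armstrong--Forrest--Vogtmann presentation]
{A Short Proof of the Armstrong--Forrest--Vogtmann Presentation for $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the presentation of $\Aut(F_n)$
by involutions due to Armstrong, Forrest and Vogtmann. When the generators of
$F_n$ are given rationally independent lengths, peak reduction works for Nielsen
moves alone and follows from a single inequality. We also show that two of the
relations are redundant for $n\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

The automorphism group $\Aut(F_n)$ of a free group of rank $n$ has been known to
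be finitely presented since Nielsen's paper \cite{nielsen24} of 1924. Fifty
years later McCool \cite{mccool74} found a presentation whose generators are all
the Whitehead automorphisms, using the peak reduction lemma of Whitehead
\cite{whitehead} in the form given by Higgins and Lyndon \cite{HL}. From this he
recovered Nielsen's presentation \cite{mccool75}, and Gersten \cite{gersten}
derived a presentation of the special automorphism group.

Armstrong, Forrest and Vogtmann \cite{AFV} gave a compact presentation of
$\Aut(F_n)$ whose generators have order two. They apply a theorem of Brown
\cite{brown} to a $2$-complex of marked graphs, which is simply connected by the
Degree Theorem of Hatcher and Vogtmann \cite{HV}. McEwen and Zaremsky \cite{MZ}
have simplified the proof of the Degree Theorem, but their argument still starts
from the contractibility of Auter space. One could instead deduce the
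presentation from that of Nielsen, McCool or Gersten, but this only moves the
difficulty to the proof of the older theorem.

Here we prove the presentation directly, assuming nothing about free groups
beyond the uniqueness of reduced words. We use no Whitehead automorphisms, no
spaces of graphs and no earlier presentation. The idea is to measure a basis by
the total length of its elements, where the generators of $F_n$ have lengths
which are linearly independent over $\Q$. Every Nielsen move then changes the
total length. Any two moves which shorten a basis can be connected through
shorter bases by means of triangles, squares and pentagons, and these polygons
are supplied by the relations of \cite{AFV}.

To state the theorem, let $a_1,\dots,a_n$ be a basis of $F_n$, and let
$W_n\leq\Aut(F_n)$ be its group of signed permutations. This group is generated
by the inversions $\tau_i\colon a_i\mapsto a_i^{-1}$ and the transpositions
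$\sigma_{ij}\colon a_i\leftrightarrow a_j$. We need one more automorphism,
\[
\eta\colon\quad a_1\mapsto a_2^{-1}a_1,\qquad a_2\mapsto a_2^{-1}.
\]
In each case the generators not mentioned are fixed. Automorphisms are composed
from right to left.

\begin{theorem}[Armstrong--Forrest--Vogtmann]\label{main}
Let $n\geq2$. Then $W_n$ and $\eta$ generate $\Aut(F_n)$, and the following are
defining relations, where any relation with an index larger than $n$ is to be
left out:
\begin{enumerate}
\item $\eta^2=1$
\item $(\sigma_{12}\eta)^3=1$
\item $(\eta\tau_i)^2=1$ for $i>2$
\item $(\eta\sigma_{ij})^2=1$ for $i,j>2$
\item $((\eta\tau_1)^2\tau_2)^2=1$
\item $(\eta\sigma_{13}\tau_2\eta\sigma_{12})^4=1$
\item $\sigma_{12}\eta\sigma_{13}\tau_2\eta\sigma_{12}
       (\sigma_{23}\eta\sigma_{13}\tau_2\eta)^2=1$
\item $(\sigma_{14}\sigma_{23}\eta)^4=1$
\item the relations of $W_n$.
\end{enumerate}
\end{theorem}

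For $n\geq4$ this is Theorem~1 of \cite{AFV}, and for $n=3$ and $n=2$ it is
Corollaries~1 and~2 there. Our computations give slightly more:

\begin{corollary}\label{redundant}
For $n\geq3$, relations {\rm(5)} and {\rm(6)} can both be omitted.
\end{corollary}

\section{Peak reduction}\label{peaks}

We show that the relations suffice by pushing down the highest points of a path.
This is the strategy of McCool \cite{mccool74}. It appears for $SL_n(\Z)$ in
\cite[\S10]{milnor}, and in a geometric form in \cite{CV} and \cite{MZ}. The
version we need is as follows.

Let $G$ be a group generated by a subgroup $W$ and an involution $\eta$. Form a
graph $X$ whose vertices are the cosets $gW$, where $gW$ and $g'W$ are adjacent
if $g^{-1}g'\in W\eta W$. Since $W$ and $\eta$ generate $G$, this graph is
connected.

Let $\pi\colon G\to H$ be a homomorphism which is injective on $W$. A {\it height
function} is a function $h\colon H\to\mathbb R$ which is constant on left cosets
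of $\pi(W)$, attains its minimum at $1$, and takes only finitely many values
below any given bound. It assigns the height $h(\pi(g))$ to the vertex $gW$.

\begin{theorem}\label{criterion}
Suppose that there is a height function such that
\begin{itemize}
\item[(i)] adjacent vertices of $X$ have different heights, and
\item[(ii)] for every vertex $v$, any two neighbors of $v$ which are lower than
$v$ are joined by a path whose vertices are all lower than $v$.
\end{itemize}
Then $\pi$ is injective.
\end{theorem}

\begin{proof}
Let $g\in\ker\pi$, so that $W$ and $gW$ both have the minimum height $h(1)$.
Choose a path from $W$ to $gW$ whose greatest height is as small as possible and,
subject to this, is attained as few times as possible. If the path has an edge,
then by (i) a highest vertex $v$ is interior, and the vertices just before and
after it are lower. By (ii) we can bypass $v$ through lower vertices, contrary to
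the choice of path. So $gW=W$, and $g\in W\cap\ker\pi=\{1\}$.
\end{proof}

\section{Computations}

From now on $W=W_n$, and $G$ is the abstract group given by the presentation in
Theorem~\ref{main}. One checks that the relations hold in $\Aut(F_n)$ by
evaluating them on the $a_i$. For the longest one, (7), put
$\phi=\eta\sigma_{13}\tau_2\eta$; then $\sigma_{12}\phi\sigma_{12}$ and
$(\sigma_{23}\phi)^2$ are both the involution
$(a_1,a_2,a_3)\mapsto(a_1^{-1},a_1^{-1}a_3,a_1^{-1}a_2)$. Thus we have a
homomorphism $\pi\colon G\to\Aut(F_n)$ which is the identity on $W$, and $G$ acts
on $F_n$ through $\pi$. We must show that $\pi$ is bijective.

\subsection{Nielsen moves}

Write $\bar u=u^{-1}$ for $u\in F_n$. A {\it letter} is one of the elements
$a_i^{\pm1}$, and letters are {\it independent} if no two of them are equal or
inverse. Given independent letters $x,y$, choose $\alpha\in W$ with
$\alpha(a_1)=x$ and $\alpha(a_2)=y$, and define elements of $G$ by
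\[
\eta_{xy}=\alpha\eta\alpha^{-1},\qquad \la_{xy}=\eta_{xy}\tau_y,
\]
where $\tau_y$ is the inversion of $y$. By (1), (3) and (4), $\eta$ commutes with
every element of $W$ which fixes $a_1$ and $a_2$. Hence the choice of $\alpha$
does not matter, and conjugating $\eta_{xy}$ or $\la_{xy}$ by an element of $W$
just applies that element to the subscripts. In subscripts we abbreviate $a_i$
to $i$.

The element $\la_{xy}$ acts on $F_n$ as the Nielsen move $x\mapsto\bar yx$, fixing
all letters other than $x^{\pm1}$. Since $\alpha\eta W=\la_{xy}W$, the neighbors
of a vertex $gW$ of $X$ are exactly the vertices $g\la_{xy}W$.

The next lemma provides the triangles, squares and pentagons in $X$. In
$\Aut(F_n)$ these relations are familiar from \cite{nielsen24} and
\cite{gersten}; the point is that they hold in $G$.

\begin{lemma}\label{relations}
The following hold in $G$.
\begin{itemize}
\item[(a)] $\la_{xy}^{-1}=\la_{x\bar y}$ and $\la_{xy}^{-1}\la_{yx}\in W\eta W$.
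\item[(b)] If $x,y,z$ are independent, then
\[
\la_{zx}\la_{xy}=\la_{xy}\la_{zy}\la_{zx}\qquad\text{and}\qquad
\la_{z\bar x}\la_{xy}=\la_{xy}\la_{z\bar x}\la_{z\bar y}.
\]
\item[(c)] If $z\notin\{x,y,\bar y\}$ and $w\notin\{x,\bar x\}$, then $\la_{xy}$
and $\la_{zw}$ commute.
\end{itemize}
\end{lemma}

\begin{proof}
After conjugating by $W$ we may assume that $x=a_1$ and $y=a_2$, and in (b) that
$z=a_3$. Put $s=\sigma_{12}$. Relations (1) and (2) give
$\eta s\eta=s\eta s=\eta_{21}$.

\smallskip
(a) We have $\la_{1\bar2}=\tau_2\la_{12}\tau_2=\tau_2\eta=\la_{12}^{-1}$ and
$\la_{12}^{-1}\la_{21}=\tau_2(\eta s\eta)s\tau_1=\tau_2s\eta\tau_1$.

\smallskip
(b) Put $t=\sigma_{23}$, $r=\sigma_{13}=sts$ and $\phi=\eta r\tau_2\eta$. These
are involutions, and (7) says that $s\phi s=(t\phi)^2$. Conjugation by $t$
inverts $(t\phi)^2$, so it fixes the involution $s\phi s$. Therefore $r$ commutes
with $\phi$. Now
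\[
\phi=(\eta\tau_2)(r\eta r)r=\la_{12}\la_{32}\,\tau_2r,
\]
and conjugation by $r$ fixes $\tau_2r$ and exchanges $\la_{12}$ with $\la_{32}$.
It follows that
\begin{equation}\label{comm}\tag{$*$}
\la_{12}\la_{32}=\la_{32}\la_{12}.
\end{equation}
In particular the involution $\mu=\phi r=r\phi$ is equal to $\la_{32}\eta$. Since
$rst=rtr=s$, relation (7) becomes
\[
1=s(\mu r)st(\mu r)t(r\mu)=(s\mu)^3 .
\]
So $s\mu s=\la_{31}\eta\,s\eta$ is equal to
$\mu s\mu=\la_{32}\eta\la_{31}\,s\eta$. Cancel $s\eta$ and multiply on the right
by $\tau_2$, which commutes with $\la_{31}$. The result is
$\la_{31}\la_{12}=\la_{32}\la_{12}\la_{31}$, which by \eqref{comm} is the first
formula. For the second, write the first as
$\la_{xy}^{-1}\la_{zx}\la_{xy}=\la_{zy}\la_{zx}$ and invert both sides using (a).

\smallskip
(c) By (a) we may replace $w$ by $\bar w$. After conjugating by $W$, we may
therefore assume that $\la_{zw}$ is one of $\la_{32}$, $\la_{\bar12}$,
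$\la_{\bar13}$ and $\la_{43}$. The first case is \eqref{comm}. The second is
equivalent to (5), because
\[
((\eta\tau_1)^2\tau_2)^2=(\la_{12}\tau_2\la_{\bar12})^2
=\la_{12}\la_{\bar12}^{-1}\la_{12}^{-1}\la_{\bar12}.
\]
In the last two cases $\tau_2$ commutes with $\eta_{zw}$, and $\tau_w=\tau_3$
commutes with $\eta$ and $\tau_2$, so it is enough to show that $\eta_{zw}$
commutes with $\eta$. Relation (8) says exactly that $(\eta_{43}\eta)^2=1$.
Relation (6), conjugated by $\eta$, says that
$1=(\sigma_{13}\tau_2\eta_{21})^4=(\eta_{\bar23}\eta_{21})^2$, and conjugating
this by $s$ gives $(\eta_{\bar13}\eta)^2=1$.
\end{proof}

\subsection{The height function}

Fix positive real numbers $\ell_1,\dots,\ell_n$ which are linearly independent
over $\Q$, and give the letters $a_i^{\pm1}$ the length $\ell_i$. The
{\it length} $\ell(u)$ of $u\in F_n$ is the sum of the lengths of the letters in
its reduced word. For $g\in\Aut(F_n)$ set
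\[
h(g)=\ell(g(a_1))+\dots+\ell(g(a_n)).
\]
This is constant on each coset $gW$ and takes finitely many values below any
bound. Every generator or its inverse occurs in some $g(a_i)$, so $h(g)\geq h(1)$.
Thus $h$ is a height function.

Now fix $g\in\Aut(F_n)$ and write
\[
|u|=\ell(g(u)),
\]
so that $|\bar u|=|u|$, and $h(g\,\pi(k))=\sum_i|k(a_i)|$ for $k\in G$. The number
$|u|$ determines how many times each $a_i^{\pm1}$ occurs in $g(u)$. It therefore
determines the image of $g(u)$, and hence that of $u$, in the mod~$2$
abelianization $(\Z/2)^n$ of $F_n$. Consequently, for independent letters $x$ and
$y$, {\it the three numbers $|x|$, $|y|$ and $|\bar yx|=|\bar xy|$ are distinct}.
Multiplying $g$ on the right by $\pi(\la_{xy})$ changes its height by
$|\bar yx|-|x|\neq0$, so condition (i) of Theorem~\ref{criterion} holds.

We write $y\prec x$ if $x$ and $y$ are independent letters and $|x|$ is the
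largest of these three numbers. Part (c) of the next lemma is Nielsen's
cancellation argument \cite{nielsen21}. Our choice of lengths takes the place of
the lexicographic ordering which is normally used to break ties in Nielsen
reduction \cite[\S I.2]{LS}.

\begin{lemma}\label{lengths}
For every $g\in\Aut(F_n)$ the following hold.
\begin{itemize}
\item[(a)] If $y\prec x$, then $|\bar yu|<\max(|u|,|\bar xu|)$ for all $u\in F_n$.
\item[(b)] If $y\prec x$ and $w\prec x$ with $w\neq y$, then $y\prec w$ or
$w\prec y$.
\item[(c)] If there is no pair $y\prec x$, then $g\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c(u,u')$ be the length of the longest common initial segment of the reduced
words $g(u)$ and $g(u')$, so that $2c(u,u')=|u|+|u'|-|\bar uu'|$. Clearly
$c(y,u)\geq\min(c(y,x),c(x,u))$. Written out, this is the four-point inequality
for a tree:
\begin{equation}\label{four}\tag{$**$}
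|\bar yu|+|x|\leq\max\bigl(|\bar yx|+|u|,\ |y|+|\bar xu|\bigr).
\end{equation}
We also have $|u^2|>|u|$ for $u\neq1$, as one sees by writing $g(u)$ as a
conjugate of a cyclically reduced word.

\smallskip
(a) This follows from \eqref{four}, since $|\bar yx|$ and $|y|$ are less than
$|x|$.

\smallskip
(b) Take $u=w$ in \eqref{four}. Since $|\bar yx|$ and $|\bar xw|$ are less than
$|x|$, we get $|\bar yw|<\max(|w|,|y|)$. This rules out $w=\bar y$, so $y$ and $w$
are independent, and the largest of $|y|,|w|,|\bar yw|$ is $|y|$ or $|w|$.

\smallskip
(c) Any two distinct letters $x,y$ satisfy $|\bar yx|>\max(|x|,|y|)$. If they are
independent this is the hypothesis, and otherwise it says that $|x^2|>|x|$.
Equivalently, $c(x,y)<\frac12\min(|x|,|y|)$. Hence for a reduced word
$x_1\cdots x_m$, each factor in $g(x_1)\cdots g(x_m)$ loses less than half of its
length to each neighboring factor. At least one letter of each factor survives,
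so the reduced word $g(x_1\cdots x_m)$ has at least $m$ letters. It follows that
each $g^{-1}(a_i)$ is a single letter, so $g\in W$.
\end{proof}

We can now see that $\pi$ is surjective. Any left coset of $\pi(G)$ in
$\Aut(F_n)$ has an element $g$ of least height. There is no pair $y\prec x$ for
this $g$, since $g\,\pi(\la_{xy})$ would be lower. So $g\in W$, and the coset is
$\pi(G)$ itself.

\subsection{Lower neighbors}

It remains to verify condition (ii) of Theorem~\ref{criterion} at a vertex
$v=gW$. We define $|\cdot|$ and $\prec$ using the automorphism $\pi(g)$. For
$k\in G$ we write $[k]$ for the vertex $gkW$, and call it {\it low} if it is lower
than $v$, that is, if $\sum_i|k(a_i)|<\sum_i|a_i|$.

Suppose the neighbor $[\la_{zw}]$ is low, so that $|\bar wz|<|z|$. Then either
$w\prec z$ or $z\prec w$. In the second case $[\la_{wz}]$ is low as well, and it
is adjacent to $[\la_{zw}]$ by Lemma~\ref{relations}(a). So we only need to
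connect the vertices $[\la_{zw}]$ with $w\prec z$.

Choose a pair $y\prec x$ with $|x|$ as small as possible, and let $w\prec z$ be
any pair. We will join $[\la_{xy}]$ to $[\la_{zw}]$ through low vertices. Since
$|y|<|x|\leq|z|$, we have $z\neq y^{\pm1}$.

\medskip\noindent{\bf Case 1: $z=x$.}
Both $|y|$ and $|w|$ are less than $|x|$, so by the choice of $x$ neither
$y\prec w$ nor $w\prec y$ holds. By Lemma~\ref{lengths}(b) we have $w=y$, and the
two vertices coincide.

\medskip\noindent{\bf Case 2: $z\neq x$ and $w\neq x^{\pm1}$.}
By Lemma~\ref{relations}(c) we may put $k=\la_{xy}\la_{zw}=\la_{zw}\la_{xy}$. Then
$[k]$ is adjacent to both vertices, and we claim that it is low. If $z\neq\bar x$,
then $k$ replaces $x$ and $z$ by $\bar yx$ and $\bar wz$, and we have
$|\bar yx|<|x|$ and $|\bar wz|<|z|$. If $z=\bar x$, then $k$ replaces $x$ by
$\bar yxw$. Lemma~\ref{lengths}(a) and the assumption $w\prec\bar x$ give
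\[
|\bar yxw|<\max(|xw|,|w|)<|x|.
\]

\medskip\noindent{\bf Case 3: $w=x^{\pm1}$.}
Here $x,y,z$ are independent. If $w=x$, put $k=\la_{zy}$ and $u=z$. If $w=\bar x$,
put $k=\la_{z\bar x}$ and $u=xz$. By Lemma~\ref{relations}(b), the top row below
is a path in $X$. The bottom row shows the images of $(x,z)$ under the four group
elements, which fix all letters other than $x^{\pm1}$ and $z^{\pm1}$.
\[
\begin{array}{ccccccc}
[\la_{xy}]&\longrightarrow&[\la_{xy}k]&\longrightarrow&
[\la_{zw}\la_{xy}]&\longrightarrow&[\la_{zw}]\\[4pt]
(\bar yx,\,z)&&(\bar yx,\,\bar yu)&&(\bar yx,\,\bar wz)&&(x,\,\bar wz)
\end{array}
\]
We know that $|\bar yx|<|x|$ and $|\bar wz|<|z|$. For either value of $w$ we have
$\{u,\bar xu\}=\{z,\bar wz\}$, so Lemma~\ref{lengths}(a) gives $|\bar yu|<|z|$.
Thus all four vertices are low.

\medskip
Condition (ii) therefore holds, so $\pi$ is injective by
Theorem~\ref{criterion}. Theorem~\ref{main} is proved.

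\subsection{Redundant relations}

Let $n\geq3$, and consider the group defined by all of the relations except (5)
and (6). In the notation of the proof of Lemma~\ref{relations}, relation (7) gives
$s\phi s=\phi t\phi t$. Hence $(\phi s)^2=t\phi t$ and $(\phi s)^4=1$, which is
(6).

In that proof, relation (5) was used only for the second case of part (c), and was
shown to be equivalent to the statement that $\la_{\bar12}$ commutes with
$\la_{12}$. The rest of the lemma is therefore available. By part (b),
\[
\la_{12}=\la_{32}^{-1}\la_{13}\la_{32}\la_{13}^{-1},
\]
and $\la_{\bar12}$ commutes with $\la_{32}$ and $\la_{13}$ by the first and third
cases of part (c), conjugated by $\tau_1$. So (5) holds too, which proves
Corollary~\ref{redundant}.

\end{document}
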